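\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Non-gradient exclusion with conductances]{Hydrodynamic limit of
exclusion processes with conductances without the gradient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a strictly increasing c\`adl\`ag function, and let $c$ be any
positive finite-range exchange rate which is reversible for the Bernoulli
measures. We consider the exclusion process with speed change $c$ and
conductances given by $W$. We prove that it has a hydrodynamic limit along
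a sequence of scales if and only if certain effective resistances
converge, and that every sequence has a subsequence with this property.
The limit is the unique weak solution of an equation
$\partial_t\rho=(d/du)\{\mf D\,d\rho/dW\}$, with a non-linear and possibly
non-monotone transmission law at each jump of $W$. If $W$ has no singular
continuous part, the whole sequence converges and $\mf D$ is identified.
The whole sequence converges for every $W$ if and only if $c$ is gradient.
\end{abstract}

\maketitle

\section{Introduction}

In dimension one, the conductances of an exclusion process need not
average out in the hydrodynamic limit. Faggionato, Jara and Landim
\cite{fjl} showed this for simple exclusion with resistances given by the
increments of a stable subordinator. Franco and Landim \cite{fl} replaced
the subordinator by any strictly increasing c\`adl\`ag function $W$, and
multiplied the exchange rates by $1+a\{\eta(x-1)+\eta(x+2)\}$, $a>-1/2$.
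They obtained the equation
\begin{equation}\label{FL}
\partial_t\rho=\frac d{du}\frac d{dW}\Phi(\rho),\qquad
\Phi(\alpha)=\alpha+a\alpha^2 .
\end{equation}
Valentim \cite{val} extended this to a class of polynomials $\Phi$ and to
special conductances in higher dimension. Slow bonds of other strengths
were studied in \cite{fgn}. In all these models the current is a
conductance times a discrete gradient.

In a homogeneous medium the gradient condition can be removed by the
method of Varadhan \cite{var} and Quastel \cite{q}. For the rates
considered here this was done by Funaki, Uchiyama and Yau \cite{fuy}.
Funaki, Gu and Wang \cite{fgw} made the result quantitative, and also
discussed disorder on the bonds. These works rest on the stationarity of
the medium. We know of no earlier result for non-gradient rates and a
singular function $W$.

In this article we remove the gradient condition from the theorem of
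Franco and Landim, for every $W$. The three parts of the measure $dW$ then
behave differently. The absolutely continuous part sees the usual bulk
diffusion coefficient. An atom acts as a membrane, whose permeability is
the mean of the rate under a product measure with different densities on
its two sides. On the singular continuous part the coefficient exists
along subsequences, but may depend on the subsequence. We give a necessary
and sufficient condition for convergence. We also show that for
\emph{every} non-gradient rate there is a continuous $W$ with no
hydrodynamic limit, so that subsequences cannot be avoided. As in
\cite{fl}, the rates are strictly positive and the initial profile is
continuous.

Two estimates carry the proof. Proposition \ref{loc} is a local
fluctuation--dissipation decomposition which is uniform over all sequences
of resistances. Lemma \ref{osc} is a continuity estimate for
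one-dimensional parabolic equations which is uniform over all speed
measures. The second estimate gives uniqueness, although the transmission
law is not monotone and the atoms may be dense. (For non-linear conditions
at the two ends of an interval, see \cite{egn}.)

Several ideas are borrowed. The comparison of a subadditive quantity
across scales comes from quantitative homogenization \cite{as,ggm,fgw}.
The cut-off of potentials goes back to Varadhan's treatment of closed
forms \cite{var,kl}. Orthogonal polynomials were used to study the
regularity of diffusion coefficients in \cite{lov,ber}. The entropy and
Feynman--Kac bounds are those of \cite{kl,fl}. Doubling the space
variable, and absorbing quadratic terms by small oscillation, are
classical in parabolic theory; see \cite{lsu} for the latter.

\section{Notation and Results}

Let $\bb T=\bb R/\bb Z$ and $\bb T_N=\bb Z/N\bb Z$. Fix a strictly
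increasing c\`adl\`ag function $W:\bb R\to\bb R$ with $W(0)=0$ and
$W(u+1)=W(u)+W(1)$. The associated measure is also denoted by $W$. The bond
joining the sites $x$ and $x+1$ is called $x$, and its resistance is
\[
r_x=W\big((x+1)/N\big)-W(x/N).
\]
For a set $S$ of bonds, let $r(S)=\sum_{x\in S}r_x$.

Fix $k\ge1$ and a function $c:\{0,1\}^{\bb Z}\to[c_-,c_+]$, with
$0<c_-\le c_+<\infty$, which depends only on $\eta(y)$ for
$-k\le y\le k+1$, $y\ne0,1$. Let $\tau_x$ be the translations and
$c_x=\tau_xc$. Let $\sigma_x$ be the exchange of $\eta(x)$ and $\eta(x+1)$,
and $\nabla_xF=F\circ\sigma_x-F$. We study the Markov process $\eta_t$ on
$\{0,1\}^{\bb T_N}$ with generator
\[
\mc L_N=N\sum_{x\in\bb T_N}r_x^{-1}c_x\nabla_x ,
\]
which includes the diffusive rescaling of time. The Bernoulli measures
$\nu_\alpha$ are reversible. We write $E_\alpha$ for the expectation under
$\nu_\alpha$, and $\chi=\alpha(1-\alpha)$. Set
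\[
\iota_x=\eta(x)-\eta(x+1),\qquad j_x=c_x\iota_x .
\]
The rate $c$ is \emph{gradient} if $j_0=g-\tau_1g$ for some local function
$g$.

Let $E_{\beta,\beta'}$ be the expectation under the product measure with
density $\beta$ at the sites $y\le0$ and density $\beta'$ at the sites
$y\ge1$. Define
\[
\bar c(\beta,\beta')=E_{\beta,\beta'}[c],\qquad
\bar c(\alpha)=\bar c(\alpha,\alpha).
\]

The empirical measure is $\pi^N_t=N^{-1}\sum_x\eta_t(x)\delta_{x/N}$.
Initial laws $\mu_N$ are \emph{associated} to a profile $\rho_0$ if
$\pi^N_0$ converges weakly to $\rho_0(u)du$ in probability. A time $T>0$ is
fixed throughout.

\subsection{The effective resistance}

For an interval of bonds $\Lambda=[p,q)=\{p,\dots,q-1\}$ and $0<\alpha<1$,
let
\begin{equation}\label{defR}
R_\Lambda(\alpha)=\frac1\chi\sup_F\Big\{2E_\alpha\big[F\,(\eta(q)-\eta(p))\big]
-\frac12\sum_{x\in\Lambda}r_x^{-1}E_\alpha\big[c_x(\nabla_xF)^2\big]\Big\},
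\end{equation}
where $F$ ranges over local functions on $\{0,1\}^{\bb Z}$. When $c=1$,
this equals $r(\Lambda)$. For \emph{unit} resistances, the \emph{bulk
diffusion coefficient} is
\[
D_0(\alpha)=\lim_{L\to\infty}L/R_{[0,L)}(\alpha).
\]
The limit exists by subadditivity, see \eqref{pyth}.

For $u<v$, let $I_N(u,v)$ be the set of bonds $x$ with
$(x/N,(x+1)/N]\subset(u,v)$. An infinite set $\mc N\subset\bb N$ is
\emph{regular} if $R_{I_N(u,v)}(\alpha)$ converges along $\mc N$ for all
$u<v$ and all $0<\alpha<1$.

\begin{theorem}\label{thR}
Every infinite subset of $\bb N$ contains a regular one. For each regular
set $\mc N$ there is a measurable function $D$ on $\bb T\times[0,1]$ such
that
\[
\lim_{N\in\mc N}R_{I_N(u,v)}(\alpha)=\int_{(u,v)}\frac{dW}{D(\cdot,\alpha)}
\qquad\text{for all }u<v,\ 0<\alpha<1.
\]
It has the following properties.
\begin{enumerate}
\item[(a)] $c_-\le D(u,\alpha)\le\bar c(\alpha)$, and $D(u,\cdot)$ is
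Lipschitz, uniformly in $u$.
\item[(b)] $D(u,\cdot)=D_0$ almost everywhere for the absolutely continuous
part of $W$.
\item[(c)] $D(u,\cdot)=\bar c$ at every atom $u$ of $W$.
\item[(d)] If $c$ is gradient, then $D(u,\cdot)=\bar c$ for $W$-almost every
$u$. If $c$ is not gradient, then $D_0<\bar c$ on $(0,1)$.
\end{enumerate}
\end{theorem}

The relation in (d) between $D_0$ and the gradient condition is known, see
\cite{sas}. We include its short proof.

\subsection{The hydrodynamic equation}

Let $H^1_W$ be the space of functions $G$ on $\bb T$ for which there is
$G_W\in L^2(W)$ such that $G(v)-G(u)=\int_{(u,v]}G_W\,dW$ for all $u<v$.
Given $D$ as above, set
\[
\mf D(u,\beta,\beta')=
\begin{cases}\bar c(\beta,\beta')&\text{if }W(\{u\})>0,\\
D(u,\beta')&\text{otherwise.}\end{cases}
\]
We consider the equation
\begin{equation}\label{pde}
\partial_t\rho=\frac d{du}\Big\{\mf D\big(u,\rho_t(u-),\rho_t(u)\big)
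\frac{d\rho}{dW}\Big\},\qquad\rho(0,\cdot)=\rho_0 .
\end{equation}
A function $\rho:[0,T]\times\bb T\to[0,1]$ is a \emph{weak solution} if
$\rho_t\in H^1_W$ for almost every $t$, if $\rho_W\in L^2(dt\,dW)$, and if
\[
\int_{\bb T}(\rho_t-\rho_0)\,G\,du=-\int_0^t\!\!\int_{\bb T}
\mf D\big(u,\rho_s(u-),\rho_s(u)\big)\,\rho_W\,G_W\,dW\,ds
\]
for all $t\le T$ and all $G\in H^1_W$.

\begin{theorem}\label{main}
Let $\mc N$ be regular and let $\rho_0:\bb T\to[0,1]$ be continuous. Then
\eqref{pde} has a unique weak solution $\rho$. If the initial laws are
associated to $\rho_0$, then for every continuous function $H$,
\[
\sup_{t\le T}\Big|\int H\,d\pi^N_t-\int H\rho_t\,du\Big|\longrightarrow0
\]
in probability, as $N\to\infty$ along $\mc N$.
\end{theorem}

Theorem \ref{thR} determines $D$ in two cases, which gives the next result.

\begin{corollary}\label{cor}
If $W$ has no singular continuous part, the conclusion of Theorem
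\ref{main} holds along the whole sequence, with $D=D_0$ off the atoms. If
$c$ is gradient, it holds along the whole sequence for every $W$, with
$D=\bar c$.
\end{corollary}

For the rate of \cite{fl} we have $\bar c(\beta,\beta')=1+a(\beta+\beta')$,
so that \eqref{pde} reduces to \eqref{FL}. For $c=1+a\,\eta(-1)\eta(2)$, the
current through an atom $u$ is
\[
\frac{(1+a\beta\beta')(\beta-\beta')}{W(\{u\})},\qquad
\beta=\rho(u-),\quad\beta'=\rho(u).
\]
If $a\neq0$, this is not proportional to a difference
$\Phi(\beta)-\Phi(\beta')$. If $a>1$, it is not monotone in $\beta$.
Corollary \ref{cor} covers, for every $c$, the stable subordinators of
\cite{fjl}.

The last theorem shows that these statements are sharp.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] Suppose that for each continuous profile, and some initial laws
associated to it, $(\pi^N_t)_{t\le T}$ converges in law along $\mc N$. Then
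$\mc N$ is regular.
\item[(b)] There is a continuous strictly increasing $W$ with the following
property. For every non-gradient $c$, every non-constant continuous
$\rho_0$ and all initial laws associated to $\rho_0$, there is $t\le T$ such
that $\pi^N_t$ does not converge in law.
\end{enumerate}
\end{theorem}

\section{The effective resistance}

Until Subsection \ref{ssR}, the $r_x$ are arbitrary positive numbers and
$0<\alpha<1$. Constants $C$ depend only on $c$ and on the parameters
displayed. They never depend on $(r_x)$ or on $\alpha$. The set of the
first $m$ and the last $m$ bonds of an interval $I$ is denoted by
$\partial_mI$.

The exchange $\sigma_{y,z}$ of two sites $y<z$ is a product of exchanges
$\sigma_x$, $y\le x<z$, each used at most twice. Hence, in $L^2$ of any
permutation invariant measure,
\begin{equation}\label{move}
\|f\circ\sigma_{y,z}-f\|^2\le4\,r([y,z))\sum_{y\le x<z}r_x^{-1}\|\nabla_xf\|^2 .
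\end{equation}

\subsection{Flows and potentials}

A \emph{field} on $\Lambda=[p,q)$ is a family $\theta=(\theta_x)_{x\in\Lambda}$
of local functions with $\theta_x\circ\sigma_x=-\theta_x$. In particular,
$\theta_x$ vanishes when $\iota_x=0$. A field is a \emph{unit flow} if
$\sum_{x\in\Lambda}\theta_x=\eta(p)-\eta(q)$. For example, $\iota$ is a unit
flow. Put
\begin{gather*}
\<\theta,\theta'\>=\frac1{2\chi}\sum_{x\in\Lambda}r_x
E_\alpha[\theta_x\theta'_x/c_x],\qquad
(\partial F)_x=r_x^{-1}c_x\nabla_xF,\\
\mathsf d(F)=\chi^{-1}E_\alpha\big[F\,(\eta(q)-\eta(p))\big].
\end{gather*}
Then $R_\Lambda=\sup_F\{2\mathsf d(F)-\|\partial F\|^2\}$. The change of
variables $\sigma_x$ gives
\begin{equation}\label{dual}
\<\theta,\partial F\>=\mathsf d(F)\qquad\text{for every unit flow }\theta .
\end{equation}

Consider the configurations on the sites $p-k,\dots,q+k$. A \emph{class} is
an orbit of the permutations of the sites $p,\dots,q$. On each class the
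operator $\sum_{x\in\Lambda}r_x^{-1}c_x\nabla_x$ is symmetric and
irreducible, and $\eta(p)-\eta(q)$ has mean zero. There is therefore a
unique function $F_\Lambda$, with mean zero on each class, such that
$\theta^\Lambda=\partial F_\Lambda$ is a unit flow. By \eqref{dual},
\[
R_\Lambda=\mathsf d(F_\Lambda)=\|\theta^\Lambda\|^2
=\min\{\|\theta\|^2:\theta\text{ is a unit flow}\}.
\]
Testing with a linear function $F$, and with the flow $\iota$, we get
\begin{equation}\label{bounds}
r(\Lambda)/\bar c(\alpha)\le R_\Lambda\le r(\Lambda)/c_- .
\end{equation}

Sum the identity defining a unit flow over the configurations of a class
at which $F_\Lambda\le s$. The exchanges inside this set cancel, and those
which leave it contribute with the same sign. Since $s$ is arbitrary,
\begin{equation}\label{sup}
|\theta^\Lambda_x|\le2^{|\Lambda|+1}.
\end{equation}

If $\Lambda$ is partitioned into intervals $\Lambda'$, the flows
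$\theta^{\Lambda'}$ together form a unit flow $\theta'$ on $\Lambda$. By
\eqref{dual},
\begin{equation}\label{pyth}
\sum_{\Lambda'}R_{\Lambda'}-R_\Lambda=\|\theta'-\theta^\Lambda\|^2\ge0 .
\end{equation}
When all the pieces have $\ell$ bonds, this quantity is denoted by
$\Delta_\ell(\Lambda)$.

A \emph{potential} of $\Lambda$ is a formal sum
\[
V=R_\Lambda\sum_{y\ge q}\eta(y)+\psi\big(\eta(p+1),\dots,\eta(q-1)\big).
\]
Its gradients $\nabla_xV$ are local functions, and they vanish for
$x\notin\Lambda$. We have $\mathsf d(V)=R_\Lambda$, also when $\mathsf d$ is
computed on a larger interval. By \eqref{dual},
\begin{equation}\label{Vnorm}
\|\partial V\|^2=R_\Lambda+\|\partial V-\theta^\Lambda\|^2 .
\end{equation}

\subsection{Orthogonal expansion}

For a finite set $A$ of sites, let
$\Psi_A=\prod_{y\in A}(\eta(y)-\alpha)/\sqrt\chi$. Write a local function as
$F=\sqrt\chi\sum_A\hat F(A)\Psi_A$. Then
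$\mathsf d(F)=\hat F(\{q\})-\hat F(\{p\})$.

An \emph{edge at} $x\in\Lambda$ is a pair $\{B\cup\{x\},B\cup\{x+1\}\}$ with
$x,x+1\notin B$. The \emph{energy} of a function $f$ of sets on this edge is
\[
r_x^{-1}\big\{f(B\cup\{x+1\})-f(B\cup\{x\})\big\}^2 .
\]
Let $\mc E(f)$ be the sum over all edges. Then
$c_-\mc E(\hat F)\le\|\partial F\|^2\le c_+\mc E(\hat F)$.

\begin{lemma}\label{lip}
We have $|R_\Lambda(\alpha)-R_\Lambda(\beta)|\le Cr(\Lambda)|\alpha-\beta|$.
Moreover, there is $\lambda<1$, depending only on $c$, such that
$\mc E(\hat F_\Lambda\mathbf 1\{|A|>n\})\le C\lambda^nr(\Lambda)$ for all $n$.
\end{lemma}

\begin{proof}
Write $\alpha=\sin^2\vartheta$. In the basis $(\Psi_A)$, neither $\nabla_x$
nor $\mathsf d$ depends on $\vartheta$. Multiplication by $\eta(y)$ acts on
the factor $y$ as the orthogonal projection on
$(\sin\vartheta,\cos\vartheta)$. So $c_x$ becomes an operator which lies
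between $c_-$ and $c_+$ for every real $\vartheta$, and whose first two
derivatives in $\vartheta$ have norm at most $C$.

Thus $R_\Lambda=(\mathsf d,Q_\vartheta^{-1}\mathsf d)$, where the quadratic
form $Q_\vartheta=\|\partial\,\cdot\|^2$, taken modulo its fixed kernel,
satisfies $\pm Q'_\vartheta,\pm Q''_\vartheta\le CQ_\vartheta$.
Differentiating twice gives $|d^2R_\Lambda/d\vartheta^2|\le Cr(\Lambda)$.
Conjugation by $(-1)^{|A|}$ shows that $R_\Lambda$ is even about
$\vartheta=0$ and about $\vartheta=\pi/2$. Hence
$|dR_\Lambda/d\vartheta|\le Cr(\Lambda)\sin2\vartheta$ on $[0,\pi/2]$, which
is the first claim.

For the second, consider the operators
\[
\mc A=-\sum_{x\in\Lambda}r_x^{-1}\nabla_x,\qquad
\mc B=-\sum_{x\in\Lambda}r_x^{-1}(1-c_x/c_+)\nabla_x
\]
on the functions with mean zero on each class. They satisfy
$0\le\mc B\le(1-c_-/c_+)\mc A$, so that
\[
F_\Lambda=c_+^{-1}\sum_{i\ge0}(\mc A^{-1}\mc B)^i\mc A^{-1}(\eta(q)-\eta(p)).
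\]
The operator $\mc A$ preserves the degree $|A|$, and $\mc B$ raises it by at
most $2k$. The $i$-th term therefore has degree at most $1+2ki$. Its energy
is at most $C(1-c_-/c_+)^{2i}r(\Lambda)$, and the claim follows.
\end{proof}

\subsection{Localization}

\begin{proposition}\label{loc}
For each $\ve>0$ there is an integer $M=M(\ve,c)$ with the following
property. For all resistances, all $\alpha$ and every interval $I$, there
are a partition of $I$ into intervals $\Lambda$ of at most $M$ bonds, and
potentials $V_\Lambda$, such that $|\nabla_xV_\Lambda|\le Mr_x$ and
\[
\sum_\Lambda\|\partial V_\Lambda-\theta^\Lambda\|^2\le
\mathsf e(I):=\ve\,r(I)+M\,r(\partial_MI).
\]
\end{proposition}

We first treat a single interval.

\begin{lemma}\label{good}
For each $n\ge2$ there is a constant $K_n$, depending only on $n$ and $c$,
with the following property. Fix integers $\ell_0,\ell\ge1$ and numbers
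$0<\delta,\gamma<1/2$. Let $L$ be a common multiple of $\ell_0$ and $\ell$
which is large enough in terms of all these parameters. Suppose that
$\Lambda$ has $L$ bonds and that
\begin{equation}\label{goodc}
r(\partial_{\lfloor\gamma L\rfloor}\Lambda)<\delta\,r(\Lambda),\qquad
K_n\Delta_\ell(\Lambda)\le\gamma\delta^2r(\Lambda).
\end{equation}
Then $\Lambda$ has a potential $V$ with $|\nabla_xV|\le C(L,\delta)r_x$ and
\[
\|\partial V-\theta^\Lambda\|^2\le C\Delta_{\ell_0}(\Lambda)
+\big\{C\lambda^n+C(\ell_0)\sqrt\delta\big\}\,r(\Lambda).
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $r(\Lambda)=1$. Write $F=F_\Lambda$ and
$\Delta=\Delta_{\ell_0}(\Lambda)$, so that $\Delta\le C$.

\smallskip\noindent\emph{Step 1: location of the energy.}
Call an edge at $x$ \emph{$\ell$-short} if $B\subset[x-\ell-k,x+\ell+k]$, and
\emph{$\ell$-long} otherwise. Let $\Lambda'$ be the piece of $\ell$ bonds
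which contains $x$. The function $\hat F_{\Lambda'}$ vanishes at both ends
of every $\ell$-long edge at $x$. By \eqref{sup}, its total energy on the
edges at $x$ is at most $C(\ell)r_x$. The same holds with $\ell_0$ in place
of $\ell$. So \eqref{pyth} has two consequences.
\begin{enumerate}
\item[(i)] The energy of $\hat F$ on the $\ell$-long edges is at most
$C\Delta_\ell(\Lambda)$. On the $\ell_0$-long edges it is at most $C\Delta$.
\item[(ii)] For every $S\subset\Lambda$, the energy of $\hat F$ on the edges
at bonds of $S$ is at most $C\Delta+C(\ell_0)r(S)$.
\end{enumerate}

\smallskip\noindent\emph{Step 2: a Poincar\'e inequality.}
Let $f$ be the restriction of $\hat F$ to the sets $A\subset\{p,\dots,q\}$
with $2\le|A|\le n$. We claim that
\begin{equation}\label{poinc}
\sum_Af(A)^2\le C(n)\,L\,\Delta_\ell(\Lambda)+C(n,\ell).
\end{equation}
Fix $2\le m\le n$ and consider the sets of size $m$. Since $F$ has mean
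zero on each class, $f$ sums to zero over these sets. It is thus enough to
bound $\sum(f-\bar f)^2$ for some constant $\bar f$. Call a set \emph{wide}
if its diameter exceeds $s=2(\ell+k)$, and let $\bar f$ be the average of
$f$ over the wide sets. For large $L$ there are at least $L^m/C(n)$ wide
sets.

Let $A=\{a_1<\dots<a_m\}$ and $A'=\{a'_1<\dots<a'_m\}$ be wide. For
$i=1,\dots,m$ in this order, move the $i$-th point of $A$ step by step to
$\min(a_i,a_i')$. No collision occurs. The diameter does not decrease until
the last point moves. If that point does move, the diameter stays at least
$a'_m-a'_1$. So all the sets visited are wide, and all the edges used are
$\ell$-long. Doing the same from $A'$ produces a path from $A$ to $A'$.

This path crosses each bond at most $2m$ times. An edge of the path
determines one of $a_i,a_i'$ for each of the $m-1$ points which are not
moving. Hence each edge is used by at most $C(n)L^{m+1}$ pairs $(A,A')$. By
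the Schwarz inequality with weights $r_x$, and by (i),
\[
\sum_{A\text{ wide}}(f(A)-\bar f)^2\le C(n)\,L\,\Delta_\ell(\Lambda).
\]

A set which is not wide becomes wide when one of its extreme points is
moved $s+1$ steps outward, and there is room to do so on at least one side.
This map is at most two-to-one, and each edge is used at most $C(\ell)$
times. The remaining sets therefore contribute at most four times the last
sum, plus $C(\ell)\mc E(f)$. As $\mc E(f)\le C$, this proves \eqref{poinc}.

\smallskip\noindent\emph{Step 3: traces.}
Let $Z=Z^-\cup Z^+$, where
\[
Z^-=\{y\in[p,q]:r([p,y))<\delta\},\qquad
Z^+=\{y\in[p,q]:r([y,q))<\delta\}.
\]
By \eqref{goodc}, $Z^-$ has at least $\gamma L$ sites. One of them, say
$y'$, thus satisfies
\[
\sum_{A\ni y'}f(A)^2\le\frac n{\gamma L}\sum_Af(A)^2\le2\delta^2 .
\]
The last inequality follows from \eqref{poinc} and \eqref{goodc} if
$K_n=nC(n)$ and $L$ is large. For any $y\in Z^-$, the exchange of $y$ and
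$y'$ maps the sets containing $y$ onto those containing $y'$. The bonds
between these two sites have total resistance less than $\delta$. Using
\eqref{move} and (ii), and arguing in the same way for $Z^+$, we obtain
\begin{equation}\label{trace}
\Xi:=\max_{y\in Z}\sum_{A\ni y}f(A)^2\le
C\delta\Delta+C(\ell_0)\delta^2\le C(\ell_0)\,\delta .
\end{equation}

\smallskip\noindent\emph{Step 4: the cut-off.}
For $p\le y\le q$ let
\[
\varphi(y)=\min\{1,\ r([p,y))/\delta,\ r([y,q))/\delta\},
\qquad\varphi(A)=\min_{y\in A}\varphi(y).
\]
Then $\varphi(p)=\varphi(q)=0$, $\varphi=1$ off $Z$, and
\begin{equation}\label{cut}
|\varphi(x+1)-\varphi(x)|\le r_x/\delta,\qquad
\sum_{x\in\Lambda}r_x^{-1}\{\varphi(x+1)-\varphi(x)\}^2\le2/\delta .
\end{equation}
Define
\[
V=\sum_{y\ge p}\big\{\hat F(\{y\wedge q\})-\hat F(\{p\})\big\}\eta(y)
+\sqrt\chi\sum_A\varphi(A)f(A)\Psi_A .
\]
This is a potential, because $\mathsf d(F)=R_\Lambda$.

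By \eqref{sup}, $|\nabla_xF|\le C(L)r_x$, and hence $|F|\le C(L)$. The
component $\sqrt\chi\,\hat G(A)\Psi_A$ of any function $G$ is a signed sum of
$2^{|A|}$ conditional expectations of $G$, so it is bounded by
$2^{|A|}\|G\|_\infty$. With \eqref{cut} this gives
$|\nabla_xV|\le C(L,\delta)r_x$.

Up to terms with no gradient on $\Lambda$, the difference $\hat F-\hat V$
has three parts. The first is $\hat F$ on the sets with $|A|>n$. Its energy
is at most $C\lambda^n$, by Lemma \ref{lip}. The second is $\hat F$ on the
remaining sets not contained in $\{p,\dots,q\}$. The $\ell_0$-short edges of
these sets are at bonds of $\partial_{\lfloor\gamma L\rfloor}\Lambda$. By (i)
and (ii), the energy of this part is at most $C\Delta+C(\ell_0)\delta$.

The third part is $(1-\varphi)f$. Label the ends $A,A'$ of an edge so that
the moving point has the smaller value of $\varphi$ in $A$. The increment
of $(1-\varphi)f$ along the edge is
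\[
\{1-\varphi(A')\}\{f(A')-f(A)\}+\{\varphi(A)-\varphi(A')\}f(A).
\]
The second term vanishes unless the moving point of $A$ lies in $Z$. By
\eqref{cut} and \eqref{trace}, it contributes at most
$C\Xi/\delta\le C\Delta+C(\ell_0)\delta$ to the energy.

The first term vanishes unless both $A$ and $A'$ meet $Z$. Among these
edges, the $\ell_0$-long ones contribute at most $C\Delta$. The short ones
are at bonds inside $Z^-$ or $Z^+$, or at one of at most $C(\ell_0)$ further
bonds. Let $S$ consist of the bonds inside $Z^\pm$, together with those
further bonds for which $r_x\le\sqrt\delta$. By (ii), $S$ contributes at
most $C\Delta+C(\ell_0)\sqrt\delta$. At most $C(\ell_0)$ short edges remain,
and each has energy at most $4\Xi/\sqrt\delta\le C(\ell_0)\sqrt\delta$.
Adding these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
Suppose that the statement fails for some $\ve$. For each $M$ choose a
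counterexample, with interval $I_M$ normalized by $r(I_M)=1$. Let
\[
S^M_\ell=\frac1\ell\sum_{\Lambda\subset I_M,\ |\Lambda|=\ell}R_\Lambda
\ \le\ 1/c_- .
\]
If $\ell$ divides $L$, each interval of $\ell$ bonds is a piece of at most
$L/\ell$ intervals of $L$ bonds. Hence
\begin{equation}\label{aver}
0\le\frac1L\sum_{\Lambda\subset I_M,\ |\Lambda|=L}\Delta_\ell(\Lambda)
\le S^M_\ell-S^M_L .
\end{equation}
Pass to a subsequence along which $S^M_\ell\to S_\ell$ for every power of
two $\ell$. By \eqref{aver}, $S_\ell$ decreases to a limit $S_\infty$.

Given $\ve'\in(0,1)$, choose the parameters of Lemma \ref{good} in the
following order, with $\ell_0$, $\ell$ and $L$ powers of two. First take
$n$ and $\ell_0$ with $\lambda^n<\ve'$ and $S_{\ell_0}-S_\infty<\ve'$. Then
take $\delta$ with $C(\ell_0)\sqrt\delta<\ve'$, and set $\gamma=\ve'\delta$.
Then take $\ell$ with $K_n(S_\ell-S_\infty)<\ve'\gamma\delta^2$. Finally take
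$L$ large.

There are $L$ partitions of $I_M$ by translates of the grid $L\bb Z$. On the
intervals of $L$ bonds which satisfy \eqref{goodc}, use the potential of
Lemma \ref{good}. On all other intervals use the linear potential whose
coefficients have increments $R_\Lambda r_x/r(\Lambda)$. For that potential,
$|\nabla_xV|\le Cr_x$ and $\|\partial V-\theta^\Lambda\|^2\le Cr(\Lambda)$.

Average over the $L$ partitions. By \eqref{aver}, the intervals of $L$
bonds which violate \eqref{goodc} have mean total resistance at most
\[
2\gamma/\delta+K_n(S^M_\ell-S^M_L)/(\gamma\delta^2),
\]
which is at most $3\ve'$ for large $M$. The shorter intervals lie in
$\partial_LI_M$. By \eqref{aver} for $\ell_0$, the mean total error is thus
at most $C\ve'+Cr(\partial_LI_M)$, and some partition achieves this bound.
For $C\ve'\le\ve$ and $M$ large, this contradicts the choice of $I_M$.
\end{proof}

Use $\sum_\Lambda V_\Lambda$ as a test function in \eqref{defR}. By
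\eqref{Vnorm} and \eqref{pyth}, the partition of Proposition \ref{loc}
satisfies
\begin{equation}\label{add1}
0\le\sum_\Lambda R_\Lambda-R_I\le\mathsf e(I).
\end{equation}
In the same way, for disjoint intervals $I_1,\dots,I_m\subset I$,
\begin{equation}\label{add2}
\sum_i\{R_{I_i}-\mathsf e(I_i)\}\le R_I\le
\sum_iR_{I_i}+c_-^{-1}\,r\Big(I\setminus\bigcup_iI_i\Big).
\end{equation}

\begin{lemma}\label{iso}
Let $\ve$ and $M$ be as in Proposition \ref{loc}. If $S$ is a set of bonds
at mutual distance at least $M$, then
\[
R_I\le r(I)/\bar c(\alpha)+\mathsf e(I)+CM\,r(I\setminus S).
\]
If $c$ is gradient, the inequality holds without the last term.
\end{lemma}

\begin{proof}
Let $\Lambda=[p,q)$ be an interval of the partition, and write
$V=V_\Lambda$ and $\bar c=\bar c(\alpha)$. On $\Lambda$ we have
$\|j\|^2=\bar c\,r(\Lambda)$. Expanding $\|\partial V-j/\bar c\|^2\ge0$ and
using \eqref{Vnorm} gives
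\[
R_\Lambda\le r(\Lambda)/\bar c+\|\partial V-\theta^\Lambda\|^2
+(2/\bar c)\,\big|\<j,\partial V\>-\bar cR_\Lambda\big| .
\]
Fix $x\in\Lambda$, equal to the bond of $S$ in $\Lambda$ if there is one. Set
$V'=V-R_\Lambda\sum_{y>x}\eta(y)$. This is a function of the sites strictly
between $p$ and $q$, and
\[
\<j,\partial V\>-\bar cR_\Lambda=\frac1{2\chi}\sum_{z\in\bb Z}
E_\alpha[j_z\nabla_zV'] .
\]

If $c$ is gradient, the sum over a large interval $[p',q')$ equals
$-2E_\alpha[V'(\tau_{p'}g-\tau_{q'}g)]$. This vanishes by independence.

In general, $|\nabla_zV'|\le Mr_z$ for $z\ne x$. Since $V'$ does not depend
on $\eta(p)$, the value of $\eta(x)$ can be changed by exchanging the sites
$p$ and $x$, and this changes $V'$ by at most $2Mr([p,x))$. The same applies
to the sites $x+1$ and $q$. Hence
$|\nabla_xV'|\le2Mr(\Lambda\setminus\{x\})$, and the last display is at most
$CMr(\Lambda\setminus\{x\})$ in absolute value. Sum over $\Lambda$ and use
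$R_I\le\sum R_\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thR}}\label{ssR}

Return to the resistances given by $W$. For all $u<v$ and each fixed $M$,
\[
r(I_N(u,v))\to W((u,v)),\qquad r(\partial_MI_N(u,v))\to0 .
\]
So $\limsup_N\mathsf e(I_N(u,v))\le\ve W((u,v))$, where $\ve$ is arbitrary.

By Lemma \ref{lip} and a diagonal argument, we can extract a subsequence
along which $R_{I_N(u,v)}(\alpha)$ converges for all $\alpha$, and for all
$u,v$ in a countable dense set of continuity points of $W$. By
\eqref{add2} the limit is additive. By \eqref{bounds} it is of the form
$\int_{(u,v)}dW/D(\cdot,\alpha)$ with $c_-\le D\le\bar c$. By Lemma \ref{lip}
the density has a version which is Lipschitz in $\alpha$. Approximating any
interval from the inside and using \eqref{add2}, we get convergence for all
$u<v$. This proves the existence of regular sets, the representation, and
(a).

To prove (c), apply Lemma \ref{iso} to intervals shrinking to the atom,
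with $S$ reduced to the bond which contains it. The first half of (d) also
follows from Lemma \ref{iso}.

For (b), let $r$ and $r'$ be two families of resistances. Take the
partition given by Proposition \ref{loc} for $r'$, and use the
corresponding flows $\theta^\Lambda$ as a unit flow for $r$. By \eqref{sup}
and \eqref{add1},
\[
R_I[r]\le R_I[r']+\mathsf e[r'](I)+C(\ve)\sum_{x\in I}|r_x-r'_x| .
\]
The same holds with $r$ and $r'$ exchanged. For almost every $u$ with
respect to the absolutely continuous part of $W$, we have $W'(u)>0$, and the
total variation of $dW-W'(u)\,dv$ on $(u-\delta,u+\delta)$ is $o(\delta)$.
Take $I=I_N(u-\delta,u+\delta)$ and $r'_x=W'(u)/N$. Let $N\to\infty$, then
$\delta\to0$, then $\ve\to0$. Differentiation of measures gives
$D(u,\alpha)=D_0(\alpha)$. Continuity in $\alpha$ makes the exceptional set
independent of $\alpha$.

Finally, suppose that $c$ is not gradient, and fix $\alpha$. If the
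coefficients $\hat\jmath_0(A)$ summed to zero over the translates of each
set $A$, then $j_0$ would be of the form $g-\tau_1g$. So there is a local
function $\psi$ with $b=\sum_xE_\alpha[\psi j_x]\ne0$. On $[0,L)$ with unit
resistances, take
\[
F=\sum_{y=0}^Ly\,\eta(y)+s\sum_y\tau_y\psi ,
\]
keeping the translates of $\psi$ which are supported in $(0,L)$. Then
$\mathsf d(F)=L$ and
\[
\|\partial F\|^2=L\{\bar c(\alpha)-2sb/\chi+O(s^2)\}+O(1).
\]
Since $R_{[0,L)}\ge\mathsf d(F)^2/\|\partial F\|^2$, a small $s$ of the sign
of $b$ gives $D_0(\alpha)<\bar c(\alpha)$. \qed

\section{Scaling limit}\label{secS}

From now on, constants may also depend on $W(1)$ and $T$. Let
$\nu=\nu_{1/2}$, so that $d\mu_N/d\nu\le2^N$. For a density $f$ with respect
to $\nu$, let
\[
\mc I(f)=\sum_xr_x^{-1}\int(\nabla_x\sqrt f)^2d\nu .
\]
For a bounded function $U_t(\eta)$, piecewise continuous in $t$, the
Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{kl} gives
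\begin{equation}\label{FK}
\frac1N\log\bb E_\nu\Big[e^{N\int_0^TU_t(\eta_t)dt}\Big]\le
\int_0^T\sup_f\Big\{\int U_tf\,d\nu-\frac{c_-}2\mc I(f)\Big\}dt .
\end{equation}

\begin{lemma}\label{exp}
Let $e_x(t,\eta)$, $x\in\bb T_N$, be a bounded field which is piecewise
continuous in $t$. With probability at least $1-(2/\mathrm e)^N$,
\[
\int_0^T\sum_xe_x(t,\eta_t)\,dt\le
1+\frac1{2c_-}\int_0^T\sum_xr_x\,e_x(t,\eta_t)^2\,dt .
\]
\end{lemma}

\begin{proof}
By antisymmetry and the Schwarz inequality,
\[
\int e_xf\,d\nu=-\frac12\int e_x\nabla_xf\,d\nu\le
\frac{c_-}{2r_x}\int(\nabla_x\sqrt f)^2d\nu
+\frac{r_x}{2c_-}\int e_x^2f\,d\nu .
\]
So the right side of \eqref{FK} is non-positive for
$U=\sum_x\{e_x-r_xe_x^2/(2c_-)\}$. Apply Markov's inequality and the bound
on $d\mu_N/d\nu$.
\end{proof}

We also use the following martingales. Let $v$ be a field with
$|v_x|\le Kr_x$. Then
\begin{equation}\label{mart}
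\frac1N\sum_{s\le t}\sum_xv_x(\eta_{s-})\,
\mathbf 1\{\text{exchange at $x$ at time $s$}\}
-\int_0^t\sum_xr_x^{-1}c_xv_x(\eta_s)\,ds
\end{equation}
is a martingale whose second moment is at most $CK^2/N$.

\subsection{Tightness}

Let $Nh^N_t(x/N)$ be the net number of jumps from $x$ to $x+1$ up to time
$t$, and extend $h^N_t$ to $\bb T$ by linear interpolation. Then
\begin{equation}\label{cons}
\eta_t(x)-\eta_0(x)=N\big\{h^N_t((x-1)/N)-h^N_t(x/N)\big\}.
\end{equation}
In particular, $h^N_t$ is $1$-Lipschitz.

Fix a continuous function $H$. By \eqref{mart} and Doob's inequality,
\begin{equation}\label{cur}
\sum_xr_xH(x/N)\,h^N_t(x/N)=\int_0^t\sum_xH(x/N)\,j_x(\eta_s)\,ds+o(1)
\end{equation}
in probability, uniformly in $t\le T$. Apply Lemma \ref{exp} to the fields
$\pm(t-s)^{-1/2}H(x/N)j_x\mathbf 1_{(s,t]}$, for all $s<t$ in
$N^{-2}\bb Z\cap[0,T]$. With probability tending to one, the increment of
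the integral in \eqref{cur} between any two such times is at most
$C(H)\sqrt{t-s}$. Between consecutive grid times the integral varies by
$O(1/N)$.

Since $W$ charges every open interval, $h^N_t(u)$ is within $\delta$ of a
normalized sum of the form \eqref{cur}, with $H\ge0$ supported in
$(u-\delta,u+\delta)$. It follows that $h^N$ is tight for the uniform
topology on $[0,T]\times\bb T$, and that its limit points are continuous.
By \eqref{cons}, the same is true of $\pi^N$ as a measure-valued path.

Fix a subsequence of $\mc N$ along which these processes converge in law.
By Skorokhod's theorem, we may assume that they converge almost surely and
uniformly. The limits $h$ and $\rho_t(u)du$ satisfy
\begin{equation}\label{cont}
\rho_t=\rho_0-\partial_uh_t,\qquad0\le\rho\le1 .
\end{equation}

\subsection{Uniqueness of limit points}

By Proposition \ref{energy} below, almost surely $\rho_t\in H^1_W$ for
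almost every $t$, $\rho_W\in L^2(dt\,dW)$, and $h_t=\int_0^tJ_s\,ds$ for some
$J\in L^2(dt\,dW)$. That proposition, and the replacement lemma of
Subsection \ref{ssrep}, do not depend on the present subsection.

\begin{proposition}\label{ohm}
Almost surely, $J=-\mf D(u,\rho_t(u-),\rho_t(u))\,\rho_W$ holds $dt\,dW$-almost
everywhere.
\end{proposition}

\begin{proof}
Let $u$ be an atom, and let $x_N$ be the bond with
$u\in(x_N/N,(x_N+1)/N]$. Apply \eqref{mart} to the field equal to
$r_{x_N}\iota_{x_N}$ at $x_N$ and to zero elsewhere. Together with Corollary
\ref{point}, this gives
\[
W(\{u\})\,h_t(u)=\int_0^t\bar c\big(\rho_s(u-),\rho_s(u)\big)
\{\rho_s(u-)-\rho_s(u)\}\,ds .
\]
This is the claim at the atoms.

Let $\bb T_c$ be the complement of the set of atoms. Fix $\ve>0$ and the
corresponding $M$. Let $H$ and $\alpha$ be deterministic functions on
$[0,T]\times\bb T$ which are constant on dyadic rectangles and take rational
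values, with $0<\alpha<1$. Put $\Gamma_\alpha=-\rho_W-J/D(u,\alpha)$. We claim
that, almost surely,
\begin{equation}\label{star}
\int_0^T\!\!\int_{\bb T_c}H\,\Gamma_\alpha\,dW\,dt\le1+
\int_0^T\!\!\int_{\bb T_c}\Big\{\ve|HJ|+
H^2\big[C\ve+C(\ve)|\rho-\alpha|\big]\Big\}dW\,dt .
\end{equation}

Choose increasing finite sets $U_m\subset\bb T$ whose union consists of the
dyadic points and the atoms. The complement of $U_m$ is a finite union of
open intervals $B$, and
\[
\delta_m=\max_B\max\{|B|,W(B)\}\longrightarrow0 .
\]
For large $m$, the functions $H$ and $\alpha$ are constant on each rectangle
$(s,t]\times B$, where $(s,t]$ is one of their finitely many time steps. On
such a rectangle, apply Proposition \ref{loc} to $I=I_N(B)=[p,q)$ at density
$\alpha$. Define
\[
e_x=H\{\theta^\Lambda_x-(\partial V_\Lambda)_x\},\qquad x\in\Lambda\subset I,
\]
and let $e_x=0$ on the bonds which belong to no $I_N(B)$. We compute both
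sides of Lemma \ref{exp} for this field.

The flows $\theta^\Lambda$ add up to $\eta(p)-\eta(q)$. By Corollary
\ref{point}, the integral of this difference over $(s,t]$ converges to
$-\int_s^t\int_B\rho_W\,dW$.

For the potentials we use \eqref{mart} with $v_x=\nabla_xV_\Lambda$. The
local part $\psi$ of $V_\Lambda$ has oscillation at most $C(\ve)r(\Lambda)$,
since any of its variables can be changed by an exchange with the left end
of $\Lambda$. Therefore
\[
\int_s^t\sum_\Lambda\sum_{x\in\Lambda}(\partial V_\Lambda)_x\,dt'
=\sum_\Lambda R_\Lambda(\alpha)\,\{h^N_t-h^N_s\}(u_\Lambda)+o(1)
\]
in probability, where $Nu_\Lambda$ is the last bond of $\Lambda$. The function
$h_t-h_s$ is $2$-Lipschitz, and $R_I\to\int_BdW/D(\cdot,\alpha)$ because
$\mc N$ is regular. By \eqref{add1}, the right side is asymptotically equal
to $\int_s^t\int_BJ/D(u,\alpha)\,dW$, up to an error at most
\[
\ve\int_s^t\!\!\int_B|J|\,dW+C\delta_mW(B).
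\]

We turn to the quadratic term. Proposition \ref{loc} gives
$\sum_{x\in I}r_xE_\alpha[e_x^2]\le CH^2\mathsf e(I)$. Each $e_x$ is bounded by
$C(\ve)|H|$ and depends only on sites within distance $M+k$ of $x$. The
bonds of $\partial_{M+k}I$ have vanishing total resistance. For the other
bonds, Lemma \ref{rep} replaces $e_x^2$ by its expectation at the empirical
density of the sites of $I$. This expectation is a Lipschitz function of
the density, with constant $C(\ve)H^2$. Let $\rho^B$ be the average of
$\rho$ over $B$. We obtain
\[
\int_s^t\sum_{x\in I}r_xe_x^2\,dt'\le H^2W(B)\int_s^t
\big\{C\ve+C(\ve)|\rho^B-\alpha|\big\}dt'+Z_N ,
\]
where $\limsup_N\bb E|Z_N|\le C(\ve)H^2W(B)\sqrt{\delta_m}$.

Sum over the rectangles, apply Lemma \ref{exp}, and let $N\to\infty$ and then
$m\to\infty$. The terms containing $\delta_m$ vanish. The indicator of
$\bb T\setminus U_m$ converges $W$-almost everywhere to that of $\bb T_c$. For
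almost every time, $\rho^B\to\rho$ at the points of $\bb T_c$ which are not
dyadic. This proves \eqref{star}.

There are countably many pairs $(H,\alpha)$. So, almost surely, \eqref{star}
holds for all of them and for all rational $\ve$. By dominated convergence
it then holds for all bounded measurable $H$ and all measurable $\alpha$
with values in $[0,1]$. Take $\alpha=\rho$ and let $\ve\to0$. We get
$\iint_{\bb T_c}H\Gamma_\rho\,dW\,dt\le1$ for every bounded $H$. Hence
$\Gamma_\rho=0$ almost everywhere on $[0,T]\times\bb T_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $G\in H^1_W$, \eqref{cont} and an integration by parts give
\[
\int(\rho_t-\rho_0)G\,du=\int h_tG_W\,dW=\int_0^t\!\!\int JG_W\,dW\,ds .
\]
By Proposition \ref{ohm}, every limit point is concentrated on weak
solutions of \eqref{pde}. In particular a weak solution exists. It is
unique by Proposition \ref{uniq}, and the convergence follows from
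tightness.
\end{proof}

\subsection{Replacement lemma}\label{ssrep}

Let $B$ be an interval of sites, and let $r(B)$ be the total resistance of
the bonds joining them. Denote by $\Pi_B$ the average over the permutations
of $B$. Suppose that $|g|\le1$ and that $g$ depends on at most $n$ sites of
$B$, and arbitrarily on the sites outside $B$. Then $\Pi_Bg$ differs by at
most $Cn^2/|B|$ from the average of $g$ over independent Bernoulli variables
in $B$, with parameter equal to the empirical density of $B$.

\begin{lemma}\label{rep}
For such a function $g$ and all $0\le s<t\le T$,
\[
\bb E_{\mu_N}\Big|\int_s^t(g-\Pi_Bg)(\eta_{t'})\,dt'\Big|\le Cn\sqrt{r(B)} .
\]
\end{lemma}

\begin{proof}
The function $\Pi_Bg$ is an average of functions $g\circ\sigma$, where
$\sigma$ is a product of at most $n$ transpositions of $B$. By \eqref{move},
for every density $f$,
\[
\Big|\int(g-g\circ\sigma)f\,d\nu\Big|\le
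2\big\|\sqrt f-\sqrt f\circ\sigma^{-1}\big\|_{L^2(\nu)}
\le4n\sqrt{r(B)\,\mc I(f)} .
\]
Use Jensen's inequality, the bound on $d\mu_N/d\nu$, and \eqref{FK} for
$\pm\gamma(g-\Pi_Bg)$. The expectation in the statement is then at most
$C/\gamma+C\gamma n^2r(B)$ for every $\gamma>0$. Optimize in $\gamma$.
\end{proof}

\begin{corollary}\label{point}
Let $u\in\bb T$, and let $x_N$ be the bond with $u\in(x_N/N,(x_N+1)/N]$. For
every local function $g$ and every $t\le T$,
\[
\int_0^t(\tau_{x_N}g)(\eta_s)\,ds\longrightarrow
\int_0^tE_{\rho_s(u-),\rho_s(u)}[g]\,ds\qquad\text{in probability.}
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{rep} to the block of $\lfloor\delta N\rfloor$ sites starting
at $x_N+1$, and then to the block of the same size ending at $x_N$. Neither
block contains the bond $x_N$, so their resistances vanish as $N\to\infty$
and then $\delta\to0$. In the same limit, their densities converge to
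$\rho_s(u)$ and $\rho_s(u-)$ for almost every $s$.
\end{proof}

\section{Energy estimate}

We keep the subsequence and the limits $\rho$, $h$ of Section \ref{secS}.

\begin{proposition}\label{energy}
Almost surely, $\rho_t\in H^1_W$ for almost every $t$, with
$\rho_W\in L^2(dt\,dW)$. Moreover, there is $J\in L^2(dt\,dW)$ such that
$h_t=\int_0^tJ_s\,ds$ in $L^2(W)$ for all $t$.
\end{proposition}

\begin{proof}
For a smooth function $H$, apply Lemma \ref{exp} to $e_x=H(t,x/N)\iota_x$ and
sum by parts. In the limit, almost surely,
\[
\int_0^T\!\!\int\rho\,\partial_uH\,du\,dt\le1+C\int_0^T\!\!\int H^2\,dW\,dt .
\]
This holds simultaneously for all $H$ in a countable vector space over
$\bb Q$ which is dense in $C^1$. By scaling, the left side is a bounded
linear functional on $L^2(dt\,dW)$. By the Riesz theorem, for almost every
$t$ the distributional derivative of $\rho_t$ is $\rho_W\,dW$, with
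$\rho_W\in L^2(dt\,dW)$.

Next take $H=\sum_iH_i(u)\mathbf 1_{(t_i,t_{i+1}]}(t)$ with $H_i$ continuous,
and $e_x=H(t,x/N)j_x$. By Lemma \ref{exp} and \eqref{cur}, almost surely,
\[
\sum_i\int H_i\,(h_{t_{i+1}}-h_{t_i})\,dW\le1+C\int_0^T\!\!\int H^2\,dW\,dt .
\]
The same argument gives $J$, with the required identity at rational times.
It extends to all times by continuity.
\end{proof}

\section{Uniqueness of weak solutions of \eqref{pde}}

We use $w=W(u)$ as the space variable. Let $\bb S=\bb R/W(1)\bb Z$, and let
$m$ be the image of Lebesgue measure under $W$. Call the intervals
$(W(u-),W(u))$ \emph{gaps}. Since $W$ is strictly increasing, the support of
$m$ is the complement of the gaps.

By affine interpolation on the gaps, a function of $H^1_W$ becomes a
function of $H^1(\bb S)$ whose derivative is its $W$-derivative. In the same
way $\rho_0$ becomes a continuous function on $\bb S$. Conversely,
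$G\circ W\in H^1_W$ for every $G\in H^1(\bb S)$, and at an atom its
$W$-derivative is the mean of $G'$ over the gap.

Given a weak solution $\rho$, let $a(t,w)\in[c_-,c_+]$ be the coefficient
$\mf D(u,\rho_t(u-),\rho_t(u))$ in the new variable. The flux
$a\,\partial_w\rho$ is constant on each gap. Hence
\begin{equation}\label{lin}
\int(\rho_t-\rho_0)\,G\,dm=-\int_0^t\!\!\int_{\bb S}a\,\partial_w\rho\;G'\,dw\,ds
\qquad\text{for all }G\in H^1(\bb S).
\end{equation}
Thus $\rho$ solves the linear equation
$m\,\partial_t\rho=\partial_w(a\,\partial_w\rho)$.

We first prove a continuity estimate for this equation which does not
depend on $m$. In the next two lemmas, $m(w)>0$ and $a(t,w)\in[c_-,c_+]$ are
smooth functions, and $P=c_+/c_-$.

\begin{lemma}\label{harn}
Let $v$ solve $m\,\partial_tv=\partial_w(a\,\partial_wv)$ on $[0,1]$, with
$v(t,0)=0$, $v(t,1)=1$ and $v(0,w)=w$. Then $v$ is non-decreasing in $w$.
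Moreover, there is $\kappa>0$, depending only on $P$, such that
$v(t,1/3)\ge\kappa$ and $v(t,2/3)\le1-\kappa$ for all $t$.
\end{lemma}

\begin{proof}
Write $v'=\partial_wv$. The maximum principle gives $0\le v\le1$. Hence
$v'\ge0$ on the parabolic boundary, and then everywhere. Put $w_0=1/6$ and
$w_1=1/3$. We claim that, for all $t$,
\begin{align}
\int_{w_0}^b\big\{v-(w-w_0)^P\big\}(w-w_0)\,m\,dw&\ge0,
&&w_0\le b\le1,\label{b1}\\
\int_b^1\big\{v-1+(1-w)^{1/P}\big\}(1-w)\,m\,dw&\ge0,
&&0\le b\le1.\label{b2}
\end{align}
Both hold at $t=0$. Denote either left side by $\Theta(t,b)$. If the claim
fails, then for some $\ve>0$ the function $\Theta+\ve t$ has a negative
minimum over a bounded time interval, at a point $(t,b)$ with $t>0$. At
that point $\partial_t\Theta<0$.

In the case of \eqref{b1} we have $w_0<b<1$, because $\Theta(t,w_0)=0$ and
$\partial_b\Theta(t,1)>0$. The conditions $\partial_b\Theta=0$ and
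$\partial_b^2\Theta\ge0$ give $v(b)=(b-w_0)^P$ and $(b-w_0)v'(b)\ge Pv(b)$. So
\[
\partial_t\Theta=(b-w_0)(av')(b)-\int_{w_0}^bav'\,dw\ge c_-Pv(b)-c_+v(b)=0,
\]
a contradiction.

In the case of \eqref{b2} we have $b<1$. Again $\partial_b\Theta=0$ and
$\partial^2_b\Theta\ge0$; this is also true if $b=0$, where $\partial_b\Theta$
vanishes identically. These conditions give $(1-b)v'(b)\le(1-v(b))/P$. So
\[
\partial_t\Theta=-(1-b)(av')(b)+\int_b^1av'\,dw\ge(c_--c_+/P)(1-v(b))=0,
\]
again a contradiction. The claim is proved.

Let $\zeta=1/(12P)$, and let $b$ be the largest point of $(w_1,1]$ with
\[
\int_{w_1}^bm\,dw\le\zeta\int_{w_0}^{w_1}m\,dw .
\]
If $b<1$, equality holds, and the interval $[w_1,b]$ carries at least a
fraction $\zeta/(1+\zeta)$ of the measure $(w-w_0)m\,dw$ on $[w_0,b]$. Then
\eqref{b1} and monotonicity give
\[
v(t,b)\ge\kappa_0:=6^{-P}\zeta/(1+\zeta).
\]
This bound is trivial if $b=1$.

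Let $\tilde v$ solve the equation on $[0,b]$, with boundary values $0$ and
$1$ and initial datum $w/b$. Since $\kappa_0\le b$, the maximum principle
gives $v\ge\kappa_0\tilde v$. Apply \eqref{b2} to $\tilde v$ after rescaling,
and use $1-(1-w)^{1/P}\ge w/P$. It follows that the average of
$\tilde v(t,\cdot)$ over $[w_0,b]$, for the measure $(b-w)m\,dw$, is at least
$w_0/P=2\zeta$. The interval $[w_1,b]$ carries at most a fraction $\zeta$ of
this measure. By monotonicity, $\tilde v(t,w_1)\ge\zeta$. Thus
$v(t,1/3)\ge\kappa_0\zeta$. The other bound follows by symmetry.
\end{proof}

\begin{lemma}\label{osc}
Let $z$ be a smooth periodic solution of
$m\,\partial_tz=\partial_w(a\,\partial_wz)$. Let $\omega_0$ be the modulus of
continuity of $z(0,\cdot)$, and let $\omega$ be the supremum over $t\le T$ of
the moduli of continuity of $z(t,\cdot)$. Then, for all $\delta>0$,
\[
\omega(\delta)\le(1-\kappa^2)\max\big\{\omega(3\delta),
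\tfrac43\,\omega_0(3\delta)\big\}.
\]
\end{lemma}

\begin{proof}
Fix an interval of length $3\delta$, and let $v$ be the solution of Lemma
\ref{harn} rescaled to it. On the triangle of pairs $w'\le w$ in this
interval, consider
\[
U=\pm\{z(t,w)-z(t,w')\},\qquad Y=1-\{1-v(t,w)\}\,v(t,w').
\]
Both solve the parabolic equation whose generator is the sum of the
generators in $w$ and in $w'$. By monotonicity, $Y\ge3/4$. On the diagonal
$U=0$, and on the two other sides $Y=1$. The maximum principle gives
$U\le\max\{\omega(3\delta),\frac43\omega_0(3\delta)\}\,Y$. If $w$ and $w'$ lie
in the middle third of the interval, then $Y\le1-\kappa^2$.
\end{proof}

If $0\le z\le1$, iterating Lemma \ref{osc} bounds $\omega$ by a modulus of
continuity which depends only on $\omega_0$ and $P$.

\begin{lemma}\label{contin}
If $\rho_0$ is continuous, every weak solution of \eqref{pde} has a version
which is continuous on $[0,T]\times\bb S$, affine on the gaps, and takes its
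values in $[\min\rho_0,\max\rho_0]$.
\end{lemma}

\begin{proof}
Let $a$ be the coefficient of the given solution. The linear problem
\eqref{lin} has at most one solution in $L^2(0,T;H^1(\bb S))$. Indeed, extend
the difference $v$ of two solutions by zero to negative times, and mollify
it in time. Testing with the mollified function and passing to the limit,
we get
\[
\int v_t^2\,dm+2\int_0^t\!\!\int a(\partial_wv)^2\,dw\,ds=0
\]
for almost every $t$, so that $v=0$.

Choose smooth densities $m_n>0$ converging weakly to $m$, and smooth
coefficients $a_n\in[c_-,c_+]$ converging almost everywhere to $a$. Let $z_n$
solve the corresponding equation, starting from mollifications of $\rho_0$.
By Lemma \ref{osc}, the functions $z_n(t,\cdot)$ have a common modulus of
continuity. By the energy identity, $z_n$ is bounded in $L^2(0,T;H^1)$.

Let $z$ be a weak limit point. For smooth $\phi$, the functions
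$\int\phi(t)z_n(t,\cdot)\,dt$ are bounded in $H^1(\bb S)$, so they converge
uniformly along the subsequence. We may therefore pass to the limit in the
equation, and $z$ solves \eqref{lin}. Hence $z=\rho$. For almost every $t$,
the function $\rho_t$ inherits the common modulus and the bounds of $z_n$.

These functions $\rho_t$ lie in a compact subset of $C(\bb S)$ whose elements
are affine on the gaps. Such an element is determined by its values
$m$-almost everywhere. On this compact set the uniform topology thus agrees
with the weak topology of $L^2(m)$. By \eqref{lin}, $t\mapsto\rho_t$ is weakly
continuous. It is therefore continuous in the uniform norm.
\end{proof}

\begin{proposition}\label{uniq}
If $\rho_0$ is continuous, \eqref{pde} has at most one weak solution.
\end{proposition}

\begin{proof}
Let $\rho$ and $\rho^*$ be continuous versions of two solutions, with
coefficients $a$ and $a^*$. It is enough to show that if they agree at a
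time $t_0<T$, then they agree on some interval $[t_0,t_1]$ with $t_1>t_0$. Put
\[
v=\rho^*-\rho,\qquad X=\int(\partial_wv)^2dw,\qquad
Y=\int v^2(\partial_w\rho)^2dw .
\]

Off the gaps, $|a^*-a|\le C|v|$. On a gap, $|a^*-a|$ is at most a constant
times the sum of the values of $|v|$ at the two ends. There $v$ is affine
and $\partial_w\rho$ is constant. It follows that
$\int(a^*-a)^2(\partial_w\rho)^2dw\le CY$. Hence the difference of the fluxes,
\[
\mc K=a^*\partial_wv+(a^*-a)\,\partial_w\rho ,
\]
satisfies $\int\mc K^2dw\le C(X+Y)$, and
\begin{equation}\label{u1}
\frac d{dt}\int v^2dm=-2\int\mc K\,\partial_wv\,dw\le-c_-X+C_1Y .
\end{equation}
Here and below, the chain rule is justified by mollification in time. All
the functions involved are continuous and belong to $L^2(0,T;H^1)$.

Let $0<\delta<1$. By Lemma \ref{contin}, there are a smooth function $g$ on
$\bb S$ and $t_1>t_0$ such that $z=\rho-g$ satisfies $|z|\le\delta$ on
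$[t_0,t_1]\times\bb S$. On this time interval,
\begin{align*}
\frac d{dt}\int z^2v^2dm
&=-2\int a\,\partial_w\rho\;\partial_w(zv^2)\,dw
-2\int\mc K\,\partial_w(z^2v)\,dw\\
&\le-c_-Y+C\delta(X+Y)+C(g)\|v\|_\infty^2 .
\end{align*}
Indeed, the only term without a factor $z$ is
$-2\int a\,\partial_w\rho\,(\partial_w\rho-g')v^2dw$, and the others are bounded
by the Schwarz inequality. Multiply by $K=1+C_1/c_-$, add \eqref{u1}, and
take $\delta$ small. This gives
\[
\frac d{dt}\int(1+Kz^2)v^2\,dm\le-\frac{c_-}2X+C(g)\|v\|^2_\infty .
\]

The embedding $H^1(\bb S)\subset C(\bb S)$ is compact, and a continuous
function which is affine on the gaps and vanishes $m$-almost everywhere is
zero. Hence $\|v\|^2_\infty\le\ve X+C(\ve,W)\int v^2dm$ for every $\ve>0$.
Gronwall's inequality now gives $v=0$ on $[t_0,t_1]$.
\end{proof}

\section{Dependence on the subsequence}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
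Let $D^1$ and $D^2$ correspond to two regular subsets of $\mc N$. By Theorem
\ref{thR}, it is enough to show that they agree $W$-almost everywhere. By
hypothesis and Theorem \ref{main}, the two equations \eqref{pde} have the
same solution for each continuous profile.

Fix $0<\alpha<1$ and a continuous function $\phi$. Let $\rho^\ve$ be the
common solution starting from $\alpha+\ve\phi$. By Lemma \ref{contin} and the
energy identity, $(\rho^\ve-\alpha)/\ve$ is bounded in $L^\infty$ and in
$L^2(0,T;H^1_W)$. By Theorem \ref{thR}(a) and (c), the coefficient of the
$i$-th equation converges uniformly to $D^i(\cdot,\alpha)$ as $\ve\to0$. A
weak limit point of $(\rho^\ve-\alpha)/\ve$ therefore solves both linear
equations
\[
\partial_tz=\frac d{du}\{D^i(u,\alpha)\,z_W\},\qquad z_0=\phi,\qquad i=1,2 .
\]

Thus the closed forms $\int D^i(\cdot,\alpha)G_W^2\,dW$, with domain
$H^1_W\subset L^2(du)$, have the same semigroup. So they are equal. The set
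$\{D^1(\cdot,\alpha)>D^2(\cdot,\alpha)\}$ contains no atom. If it had positive
$W$-measure, it would support a non-zero function of $L^2(W)$ with mean
zero. That function is the $W$-derivative of some $G\in H^1_W$, on which the
two forms differ. By symmetry, $D^1(\cdot,\alpha)=D^2(\cdot,\alpha)$ almost
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $N_n=n!$ and $W(1)=1$. We define the resistances at the scales $N_n$ by
induction. Each bond of scale $N_{n-1}$ splits into a block of $n$ bonds of
scale $N_n$. If $n$ is odd, these bonds share its resistance equally. If $n$
is even, the first bond receives the fraction $1-1/n$, and the others share
the rest equally. All resistances are positive, and their maximum tends to
zero. So they are the increments of a continuous strictly increasing
function $W$.

Let $n$ be odd. For each block $\Lambda$, the ratio $R_\Lambda/r(\Lambda)$
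depends only on $n$ and $\alpha$, and it converges to $1/D_0(\alpha)$. Also
$\mathsf e(\Lambda)\le(\ve+2M^2/n)\,r(\Lambda)$. By \eqref{add2}, the set
$\{N_n:n\text{ odd}\}$ is regular with $D=D_0$.

Let $n$ be even. Apply Lemma \ref{iso} with $S$ equal to the set of first
bonds of the blocks. The other bonds of $\bb T_{N_n}$ have total resistance
$1/n$. With \eqref{bounds}, this shows that $\{N_n:n\text{ even}\}$ is
regular with $D=\bar c$.

Let $c$ be non-gradient, and suppose that the two limits given by Theorem
\ref{main} are the same function $\rho$ on $[0,T]$. Then, for almost every
$t$,
\[
\int(\bar c-D_0)(\rho_t)\,\rho_W\,G_W\,dW=0\qquad\text{for all }G\in H^1_W .
\]
Take $G=\rho_t$. By Theorem \ref{thR}(d), $\bar c>D_0$ on $(0,1)$. Since $W$
is continuous, $\rho_W=0$ almost everywhere on the set where
$\rho_t\in\{0,1\}$. It follows that $\rho_t$ is constant in space for almost
every $t$, and hence that $\rho_0$ is constant. For non-constant $\rho_0$, the
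two limits therefore differ at some time $t\le T$.
\end{proof}

\end{document}
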